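# Exact pattern reconstruction from the Hebbian matrix: a sharp threshold at $K=\frac14N\log_2N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $K$ hidden Rademacher patterns of length $N$, observed through their Hebbian matrix and, possibly, through spurious mixtures. We prove that their reconstruction has an all-or-nothing transition at $K_c=\frac14N\log_2N$. Below $K_c$, the matrix alone determines every pattern exactly, with high probability. Above $K_c$, no method correlates with a positive fraction of the patterns, even with arbitrarily many Gaussian mixtures. The result is information-theoretic, and the decoder is an exhaustive search.

## 1 Introduction and related works

In the Hopfield model [1], binary patterns are written into a coupling matrix by Hebb's rule. The statistical-mechanical solution [2] predicts that the neural dynamics retrieves them from a cue up to $K\approx0.138N$. That limit concerns one particular way of reading the couplings, and leaves open how many patterns they determine.

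Agliari, Alessandrelli, Duarte Mourão and Fachechi [3] studied this reconstruction problem with $L$-directional associative memories, which receive the Hebbian matrix and a set of mixtures. Their simulations at $N=2000$ show a critical number of about 50 to 65 patterns. A sequel [4] reaches $K=\Theta(N)$ with higher-order Hebbian tensors, and attributes the failure of the pairwise scheme to insufficient information in pair correlations. Matrix factorization at linear rank has also been analysed by non-rigorous methods [5, 6].

On the rigorous side, Kueng and Tropp [7] give a polynomial-time algorithm under a condition that forces $K\le\sqrt{2N}+1$. Without a time constraint, one can search the range of the matrix for binary vectors. Results of Odlyzko [8], Kahn, Komlós and Szemerédi [9] and Xie [10] show that this succeeds for $K\le N-1$. This is the largest published range that we know. The method cannot go further, because the range then becomes all of $\mathbb R^N$.

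In this work we find the exact limit of the task, including its constant. It exceeds the rank barrier by the factor $\frac14\log_2N$. The proof combines coin weighing [11] with the polynomial Freiman–Ruzsa theorem [12] and a mixing principle of Doron and Goodman [13]. Its main new step shows that a deficit in the entropy of one neuron's couplings already makes the patterns decodable.

## 2 The model: Hebbian matrix and spurious mixtures

Let $X$ be uniform in $\{\pm1\}^{N\times K}$. Its columns $\xi^1,\dots,\xi^K$ are the patterns, and its rows are $x_1,\dots,x_N$. We observe
$$G=XX^T=NJ,$$
where $J$ is the Hebbian matrix. Two sign matrices are *equivalent* if they differ by permuting columns and flipping their signs. These operations preserve $G$.

In the first setting of [3] one also observes *Gaussian mixtures* $\operatorname{sgn}(Xc^\gamma)$, with hidden, independent standard Gaussian vectors $c^\gamma$. Given $X$, the vectors $Xc^\gamma$ are i.i.d. $\mathcal N(0,G)$. These mixtures can therefore be simulated from $G$, and they add no information.

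Other observations are collected in a discrete variable $Z$, which may depend arbitrarily on $X$. For example, $m$ of the noisy mini-batch mixtures of [3] give $H(Z)\le mN$.

Logarithms are in base 2, and $\ell=\log N$. We write $H$, $I$ and $D$ for entropy, mutual information and relative entropy. The letter $C$ denotes absolute constants, while $O(\cdot)$ may depend on fixed parameters. Throughout, $N$ is large and "w.h.p." means with probability $1-o(1)$.

## 3 Tasks and results: the reconstruction threshold

The task is to recover the equivalence class of $X$.

**Theorem 1.** Fix $\varepsilon\in(0,\frac14)$.

(a) If $K\le(\frac14-\varepsilon)N\ell$, then w.h.p. every $X'\in\{\pm1\}^{N\times K}$ with $X'X'^T=G$ is equivalent to $X$.

(b) If $K\ge(\frac14+\varepsilon)N\ell$ and $H(Z)=o(N^2\ell)$, then
$$\frac1K\sum_{\mu=1}^K I(\xi^\mu;G,Z)=o(N).$$
Consequently, fix $\delta>0$ and compute any list of $2^{o(N)}$ configurations from $G$, $Z$ and any number of Gaussian mixtures. The expected number of patterns with $|\sigma\cdot\xi^\mu|\ge\delta N$ for some $\sigma$ in the list is $o(K)$.

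The constant comes from counting. The patterns contain $NK$ bits, while each of the roughly $N^2/2$ couplings holds about $\frac12\log K$ bits. The difficulty is to prove that the couplings waste no information before they are full. This is the content of the next statement.

**Theorem 2.** Fix $\varepsilon\in(0,\frac14)$ and an integer $n\ge1$. For $K\le(\frac14-\varepsilon)N\ell$,
$$H(X\mid G)=O(N^2/\ell^n),\qquad H(\xi^1\mid G)=O(N/\ell^n).$$

To prove it, we add neurons one at a time. The couplings of neuron $t+1$ to its predecessors can hold about $t\ell/2$ bits. Below the threshold they must fall short of this for many $t$, since their total entropy is at most $NK$.

We then construct a subspace $W$ with two properties: the patterns are almost known modulo $W$, and the new couplings have almost maximal entropy along $W$. The shortfall must therefore occur in the quotient by $W$. There the couplings are linear measurements with almost known coefficients, and they determine the new row.

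Appendices A to C prove Theorem 2, and Appendix D deduces Theorem 1(a). Part (b) follows by a concavity argument of the kind used in [14].

**Proof of Theorem 1(b).** Let $f(K)=H(G)$ for $K$ patterns. Then $I(\xi^1;G)=f(K)-f(K-1)$. This is non-increasing in $K$, because adding an independent pattern degrades the observation.

Set $K_+=\lfloor(\frac14+\frac\varepsilon2)N\ell\rfloor$ and $K_-=\lfloor(\frac14-\eta)N\ell\rfloor$. Each coupling is a shifted binomial variable, so $f(K_+)\le(\frac14+o(1))N^2\ell$. Theorem 2 gives $f(K_-)\ge(\frac14-\eta-o(1))N^2\ell$. Since $\eta>0$ is arbitrary, concavity shows that all increments of $f$ beyond $K_+$ are $o(N)$.

Take any set $B$ of $k=\lfloor\varepsilon N\ell/2\rfloor$ patterns. By their independence,
$$\sum_{\mu\in B}I(\xi^\mu;G,Z)\le f(K)-f(K-k)+H(Z)=o(kN).$$
Averaging over $B$ gives the first claim.

A list independent of $\xi^\mu$ reaches overlap $\delta N$ with probability at most $2^{o(N)}e^{-\delta^2N/2}$. By Fano's inequality, the actual list does so with probability $O\big((I(\xi^\mu;G,Z)+1)/N\big)$. Summing over $\mu$ completes the proof. ∎

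## 4 Conclusions

The noiseless Hebbian matrix determines random patterns up to $\frac14N\log_2N$ of them, and almost none beyond. Gaussian mixtures do not move this threshold, nor do $o(N\log N)$ mixtures of any other kind. In particular, the failure of pairwise schemes at linear load [3, 4] is algorithmic, since the information is present in the couplings. We give no efficient decoder in this regime and do not estimate finite-size corrections.

## Appendix A: Entropy growth of lattice sums

All measures are finitely supported probability measures. Write $H_2(\rho)=-\log\|\rho\|_2^2$ and $H_\infty(\rho)=-\log\max\rho$. Convolution decreases neither, and $H_\infty(\rho)\le H_2(\rho)\le H_\infty(\rho*\rho)$. We use four published results, in which $R\ge2$ and all sets are finite.

- **Balog–Szemerédi–Gowers** [15]. If $\|1_{A_0}*1_{A_0}\|_2^2\ge|A_0|^3/R$ in an abelian group, then some $A\subset A_0$ has $|A|\ge R^{-C}|A_0|$ and $|A+A|\le R^C|A|$.
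- **Polynomial Freiman–Ruzsa** [12]. If $A\subset\mathbb F_2^d$ and $|A+A|\le R|A|$, then $A$ is covered by $2R^{12}$ cosets of a subspace of size at most $|A|$.
- **Sums of dilates** [16]. If $A\subset\mathbb Z$ and $|A+A|\le R|A|$, then $|A+2\cdot A+\dots+2^{s-1}\cdot A|\le R^{Cs^2}|A|$. This extends to $\mathbb Z^t$ through a linear map to $\mathbb Z$ that is injective on the sets involved.
- **Kolmogorov–Rogozin** [17]. If $f$ is a measure on $\mathbb Z$ with $\max f=1-q$, then $\max f^{*k}\le C(kq)^{-1/2}$.

**Lemma 1.** Suppose $H_2(\rho*\rho)\le H_2(\rho)+\Delta$ with $\Delta\ge1$. Then there is a set $A$ such that
$$|A+A|\le2^{C\Delta}|A|,\qquad \log|A|\le H_2(\rho)+C\Delta,\qquad \rho\ge2^{-C\Delta}/|A|\ \text{ on }A.$$

*Proof.* Put $M=\|\rho\|_2^2$, $\kappa=2^{-\Delta/2}$ and $A_0=\{\kappa^2M/64\le\rho\le8M/\kappa\}$. The part of $\rho$ below this range has $\ell^2$ norm at most $\kappa\sqrt M/8$. The part above it has mass at most $\kappa/8$. By Young's inequality, $\rho_0=\rho1_{A_0}$ satisfies $\|\rho_0*\rho_0\|_2\ge\kappa\sqrt M/2$. Hence
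$$|A_0|^3\ge\|1_{A_0}*1_{A_0}\|_2^2\ge2^{-C\Delta}M^{-3}.$$
Also $|A_0|\le64/(\kappa^2M)$. Now apply Balog–Szemerédi–Gowers. ∎

Call a random element $u$ of a finitely generated abelian group $\Lambda$ *$\lambda$-spread on $\Lambda$* if $H_\infty(\pi(u))\ge\lambda c$ for every surjective homomorphism $\pi:\Lambda\to\mathbb F_2^c$. We will use the following fact.

**(S)** If $u_1,\dots,u_r$ are independent and $\lambda$-spread on subgroups $\Lambda_1,\dots,\Lambda_r$, their sum is $\lambda$-spread on $\sum_\mu\Lambda_\mu$.

Indeed, put $V_\mu=\pi(\Lambda_1+\dots+\Lambda_\mu)$ and prescribe $\pi(\sum_\mu u_\mu)$. Given the later summands, this fixes the class of $\pi(u_\mu)$ in $V_\mu/V_{\mu-1}$. That class has probability at most $2^{-\lambda\dim(V_\mu/V_{\mu-1})}$, and these bounds multiply.

The next lemma is a variant of Doron and Goodman's mixing theorem [13, Theorem 1.6]. We prove the form we need.

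**Lemma 2.** For $\lambda,\eta\in(0,\frac12]$ there is $j\le(\lambda\eta)^{-C}$ such that $\nu^{*j}$ is $(1-\eta)$-spread whenever $\nu$ is $\lambda$-spread.

*Proof.* We show that $n_0+1$ doublings raise any $\lambda\in(0,1)$ to $\lambda'=\lambda+\lambda(1-\lambda)/2$, for an absolute constant $n_0$. Iterating $O(\log(1/\lambda\eta))$ times then gives the lemma.

After applying $\pi$, it suffices to prove $H_2(\nu^{*2^{n_0}})\ge\lambda'd$ on $\mathbb F_2^d$. By (S) we may replace $\nu$ by a tensor power, so assume $\Delta=\lambda(1-\lambda)d/(2n_0)\ge1$.

If the bound fails, one of the first $n_0$ doublings raises $H_2$ by at most $\Delta$. Apply Lemma 1 and the polynomial Freiman–Ruzsa theorem at that step. A convolution power of $\nu$ then gives mass at least $2^{-C\Delta}$ to an affine subspace of dimension at most $\lambda'd+C\Delta$. This power is $\lambda$-spread, so
$$C\Delta\ge\lambda\big((1-\lambda')d-C\Delta\big)\ge(n_0-C)\Delta .$$
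This is false for $n_0>2C$. ∎

From now on $\eta\in(0,\frac1{10})$ is fixed. The following is an approximate version, for boxes, of the energy inequality for binary cubes [18].

**Lemma 3.** Let $k$ be large and $2\le M\le k$. If $\rho$ is supported on a product of $t$ intervals of $M$ integers, then
$$H_2(\rho^{*k})\ge a\,H_\infty(\rho)-tk^{-\eta/2},\qquad a=\Big(\frac12-\eta\Big)\frac{\log k}{\log M}.$$

*Proof.* Define $p\in(1,2]$ by $2k(1-1/p)=a$. First let $f$ be a measure on one interval, and put $q=1-\max f$. Rényi entropy of order $p$ is at most Shannon entropy, so $\|f\|_p^{2k}\ge2^{-aH(f)}$.

If $q\ge k^{-\eta}$, Kolmogorov–Rogozin gives $\|f^{*k}\|_2^2\le k^{-1/2+\eta}\le2^{-aH(f)}$. If $q<k^{-\eta}$, then $aH(f)\le Ck^{-\eta}\log^2k\le k^{-\eta/2}$. In both cases
$$\|\hat f\|_{2k}^{2k}=\|f^{*k}\|_2^2\le2^{k^{-\eta/2}}\|f\|_p^{2k}.$$
This extends to complex $f$ by homogeneity and $|f^{*k}|\le|f|^{*k}$. Since $p\le2k$, it tensorizes by Minkowski's inequality. Finally, $\|\rho\|_p^{2k}\le(\max\rho)^a$. ∎

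We now pass from mixing modulo 2 to the sharp growth rate over the integers. The use of reduction modulo 2 for lattice problems follows [19].

**Proposition 4.** Let $t\le N$, and let $\nu$ be $\lambda$-spread on a lattice $\Lambda\subset\mathbb Z^t$ of rank $d$. Suppose $\nu$ is supported in $[-b,b]^t$, where the integer $b$ and $1/\lambda$ are at most a fixed power of $\ell$. For $k=\lfloor N^{1-\eta}\rfloor$,
$$H_\infty(\nu^{*k})\ge(\tfrac12-4\eta)\,d\ell-N^{1-\eta/4}.$$

*Proof.* Write $E=H_\infty(\nu^{*k})$. We may assume $d\ge1$ and $E<d\ell$. By Lemma 2, $\rho=\nu^{*j}$ is $(1-\eta)$-spread for some $j\le\ell^{O(1)}$.

Put $s=\lceil\eta^{-1}\log(2bj)\rceil=O(\log\ell)$. Let $\sigma$ be the law of $\sum_{i=0}^{s-1}2^iu_i$, with independent $u_i\sim\rho$. The value of this sum and the terms $u_0,\dots,u_{i-1}$ determine $u_i$ modulo $2\Lambda$. Hence $H_\infty(\sigma)\ge(1-\eta)sd$. Each coordinate lies in an interval of at most $2^{(1+\eta)s}$ integers. Lemma 3 therefore gives, for $m\ge N^{1-3\eta}$,
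$$H_2(\sigma^{*m})\ge(\tfrac12-\tfrac72\eta)\,d\ell-N^{1-\eta/4}.\tag{1}$$

There are at least $\eta\ell/2$ powers of two $m$ in $[N^{1-3\eta},N^{1-2\eta}]$. For each of them, $H_2(\rho^{*2m})\le H_\infty(\rho^{*4m})\le E$. So one of them satisfies $H_2(\rho^{*2m})\le H_2(\rho^{*m})+\Delta$, with $\Delta=2d/\eta$.

Let $A$ be the set that Lemma 1 gives for $\rho^{*m}$, and put $B=A+2\cdot A+\dots+2^{s-1}\cdot A$. Then $\sigma^{*m}(B)\ge2^{-Cs\Delta}$. The bound on dilates gives $\log|B|\le E+Cs^2\Delta$. By Cauchy–Schwarz,
$$H_2(\sigma^{*m})\le E+Cs^2\Delta=E+o(d\ell).$$
Comparing with (1) completes the proof. ∎

Finally, we split a measure on the cube into spread pieces, by a greedy method related to those of [13, 20]. For nonempty $A\subset\{\pm1\}^t$, let $\Lambda(A)$ be the lattice generated by $(A-A)/2\subset\{0,\pm1\}^t$.

**Lemma 5.** Let $\nu$ be a measure on $\{\pm1\}^t$ and $\lambda\in(0,1)$. Its support has a partition with the following properties.

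- On each piece $A$, if $\xi\sim\nu(\cdot\mid A)$ and $\xi_0\in A$ is fixed, then $(\xi-\xi_0)/2$ is $\lambda$-spread on $\Lambda(A)$.
- The label of the piece has entropy at most $\lambda t\log(2\sqrt t)+2$.

*Proof.* Put
$$\Psi(A)=\operatorname{covol}\Lambda(A)\,(2\sqrt t)^{-\operatorname{rank}\Lambda(A)},$$
where the zero lattice has covolume 1. Integrality and Hadamard's inequality give $(2\sqrt t)^{-t}\le\Psi\le1$.

Let $\pi:\Lambda(A)\to\mathbb F_2^c$ be onto. Let $A'\subset A$ be a nonempty fibre of $\xi\mapsto\pi((\xi-\xi_0)/2)$, and put $s=\operatorname{rank}\Lambda(A)-\operatorname{rank}\Lambda(A')$. Adding $s$ suitable generators to $\Lambda(A')$ gives a full-rank sublattice of $\Lambda(A)$, with covolume at most $t^{s/2}\operatorname{covol}\Lambda(A')$. Its image under $\pi$ has at most $2^s$ elements, so its index is at least $2^{c-s}$. Hence $\Psi(A')\ge2^c\Psi(A)$.

Repeatedly remove from the remaining support a set $A$ that maximizes $\nu(A)\Psi(A)^\lambda$. Maximality gives $\nu(A')\le2^{-\lambda c}\nu(A)$, which is spreadness. It also shows that $A$ carries at least a fraction $(2\sqrt t)^{-\lambda t}$ of the remaining mass. The label entropy is thus at most $\lambda t\log(2\sqrt t)+\int_0^1\log(1/u)\,du$. ∎

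## Appendix B: Coin weighing modulo a subspace

Let $X_t$ consist of the first $t$ rows of $X$. Call $W\subset\mathbb R^t$ a *sign subspace* if it is spanned by vectors in $\{0,\pm1\}^t$. For fixed $X_t$, let $\mathcal H_W$ be the entropy of $X_tx \bmod W$, with $x$ uniform in $\{\pm1\}^K$. Put
$$\kappa_w=\Big(\frac{t-w}2-3\eta N\Big)\ell .$$

**Lemma 6.** Let $t\le N$ and $K\le N\ell$. With probability at least $1-2^{-N}$, every sign subspace $W$, of any dimension $w$, satisfies
$$\mathcal H_W\ge\min\{K,\kappa_w\}-8w/\eta-N^{1-\eta/4}.$$

*Proof.* Fix $W$ with $\kappa_w>0$, and put $q=t-w$. After reordering coordinates, write the quotient map as $Q(v',v'')=v'+Mv''$ with $v'\in\mathbb R^q$.

Add the first $\lfloor\min\{K,\kappa_w\}\rfloor$ columns one at a time, with their random signs. The remaining columns cannot lower the entropy. Let $\rho$ be the law of the current partial sum modulo $W$, and put $f=\sqrt\rho$. Then $\|f\|_2=1$ and $\|f\|_1^2\le|\operatorname{supp}\rho|\le2^{\kappa_w}$.

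Call $\xi$ *bad* if $\langle f,f(\cdot-2Q\xi)\rangle\ge N^{-\eta}$. The binary entropy of $u$ is at most $2\sqrt{u(1-u)}$. So a column that is not bad raises the entropy by at least $1-N^{-\eta}$.

We claim that at most a fraction $2^{-\eta N}$ of the cube is bad. Otherwise, some $\xi''$ has at least $2^{q-\eta N}$ bad completions $\xi'$. Let $\nu$ be uniform on the corresponding vectors $2Q\xi$, and let $k=\lfloor N^{1-\eta}\rfloor$. Lemma 3, applied to a binary cube, gives
$$H_2(\nu^{*k})\ge(q/2-2\eta N)\ell-o(N).$$
On the other hand, $\|\nu*f\|_2\ge N^{-\eta}$. Jensen's inequality on the Fourier side and Young's inequality give
$$N^{-2\eta k}\le\|\nu^{*k}*f\|_2^2\le2^{\kappa_w-H_2(\nu^{*k})}\le2^{-\eta N\ell+o(N)}.$$
This is impossible, since $k=o(N)$.

Each column is independent of the earlier ones. So $B=\lceil8(w+1)/\eta\rceil$ or more bad columns occur with probability at most $(K2^{-\eta N})^B\le2^{-4N(w+1)}$. A union bound over $w$ and the at most $3^{Nw}$ sign subspaces of dimension $w$ finishes the proof. ∎

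## Appendix C: Decay of the posterior entropy

Put $G_t=X_tX_t^T$ and $\Phi(t,K)=H(X_t\mid G_t)=tK-H(G_t)$. For a given $t<N$, write $F=G_t$, $x=x_{t+1}$ and $S=X_tx$. In this appendix $\xi^\mu$ denotes a column of $X_t$, and $x^\mu$ an entry of $x$. Since $G_{t+1}$ is equivalent to the pair $(F,S)$,
$$\Phi(t,K)-\Phi(t+1,K)=H(S\mid F)-K.\tag{2}$$

Let $h_t(K)=H(\xi^1\mid F)$. Revealing a pattern reduces the problem to one with $K-1$ patterns. Hence $h_t$ is non-decreasing, and $\Phi(t,K)=\sum_{k\le K}h_t(k)$.

Fix $n$, put $r=\lceil\ell^{n+2}\rceil$, and define
$$\mathcal D(t,K)=I(\xi^1,\dots,\xi^r,x^1,\dots,x^r;S\mid F)+\Big[\sum_{\mu\le r}H(\xi^\mu\mid F)-H(\xi^1,\dots,\xi^r\mid F)\Big].$$
A pinning argument, as in [21], shows that $\mathcal D$ is usually small. By the chain rule, the first term sums over $t$ to at most $rN$, the entropy of $r$ whole patterns. The bracket equals $\sum_{i<r}(h_t(K)-h_t(K-i))$, so it sums over consecutive $K$ to at most $r^2N$. Thus, for $t<N$ and any $N$ consecutive values $K\ge N$,
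$$\mathcal D(t,K)\le r^3\quad\text{for all but }o(N^2)\text{ pairs }(t,K).\tag{3}$$

**Proposition 7.** Fix $\delta\in(0,\frac1{10})$ and $\gamma>0$. Suppose $N\le K\le N\ell$, $\mathcal D(t,K)\le r^3$, and
$$H(S\mid F)\le(t/2-\delta N)\ell.\tag{4}$$
Put $e=(H(S\mid F)-K)_+$ and $\beta=Ne/\ell+N^2/\ell^n$. Then $\Phi(t',K)=O(\beta)$ whenever $t+\gamma N\le t'\le N$.

*Proof.* Take $\eta=\delta/16$ and $\lambda=r^{-2}$.

**Step 1: the subspace.** For each value of $F$, apply Lemma 5 to the conditional law $\nu_F$ of a column. For $\mu\le r$, let $\tau_\mu$ be the piece containing $\xi^\mu$. Put $T=(\tau_1,\dots,\tau_r)$ and $\Theta=(F,T)$, so that $H(T\mid F)\le N\ell/r$.

Let $\nu_\mu=\nu_F(\cdot\mid\tau_\mu)$ and $\Lambda_\mu=\Lambda(\tau_\mu)$. Let $U_\mu$ be the real span of $\Lambda_1,\dots,\Lambda_\mu$, with $U_0=0$. Then $W=U_r$ is a sign subspace determined by $\Theta$. Write $w=\dim W$.

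Let $S^0$ be $S$ with $x^1,\dots,x^r$ replaced by $+1$, and put $S^\mu=S^0-2\xi^\mu$. Flipping columns preserves both $F$ and the law of $X_t$. So for $0\le i\le r$, the pair $(F,S^i)$ has the law of $(F,S)$, and
$$I(\xi^1,\dots,\xi^r;S^i\mid F)=I(\xi^1,\dots,\xi^r;S\mid F,x^1,\dots,x^r).$$
It follows that
$$\mathbb E\,D\big(\operatorname{law}(\xi^1,\dots,\xi^r\mid F,S^i)\,\big\|\,\nu_F^{\otimes r}\big)\le\mathcal D(t,K).$$
Condition on the labels by the chain rule, and take a marginal. This gives
$$\mathbb E\,D\big(\operatorname{law}(\xi^\mu\mid\Theta,S^i)\,\big\|\,\nu_\mu\big)\le r^3.\tag{5}$$
In particular $I(\xi^\mu;S^i\mid\Theta)\le r^3$.

**Step 2: the patterns are almost known modulo $W$.** The label $\tau_\mu$ determines $\xi^\mu\bmod U_\mu$. So $(\Theta,S^\mu)$ determines $S^0\bmod U_\mu$, and
$$\begin{aligned}H(S\mid F)&\ge\sum_{\mu\le r}H(S^0\bmod U_{\mu-1}\mid S^0\bmod U_\mu,\Theta)\\&\ge\sum_{\mu\le r}H(\xi^\mu\bmod U_{\mu-1}\mid S^\mu,\Theta)\\&\ge\sum_{\mu\le r}H(\xi^\mu\bmod U_{\mu-1}\mid\Theta)-r^4 .\end{aligned}$$
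By (4), some $\mu$ has $H(\xi^\mu\bmod U_{\mu-1}\mid\Theta)\le N\ell/r$. For every $\mu'>r$, exchangeability now gives
$$H(\xi^{\mu'}\bmod W\mid\Theta)\le H(\xi^\mu\bmod U_{\mu-1}\mid F,\tau_1,\dots,\tau_{\mu-1})\le2N\ell/r .$$
The first $r$ columns cost at most $rN$ bits. Therefore
$$H(T,\,X_t\bmod W\mid F)=O(N^2/\ell^n).\tag{6}$$

**Step 3: the couplings have large entropy along $W$.** Given $\Theta$, define a *$\mu$-move* from a state $s$ as follows.

1. Draw $\xi$ from the law of $\xi^\mu$ given $S^0=s$, and go to $s'=s-2\xi$.
2. Draw $\xi'$ from the law of $\xi^\mu$ given $S^\mu=s'$, and go to $s'+2\xi'$.

This move preserves the conditional law of $S^0$, and does not change the state modulo $W$. Start from $s_0$ with that law, and perform $k=\lfloor N^{1-\eta}\rfloor$ sweeps through $\mu=1,\dots,r$. Call the endpoint $s_1$. Then
$$H(S\mid F)\ge H(s_1\mid\Theta)\ge H(S^0\bmod W\mid\Theta)+H(s_1-s_0\mid s_0,\Theta).$$

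Compare this walk with a reference walk whose draws are independent, with laws $\nu_\mu$. By stationarity and (5), the mean relative entropy between the two sequences of draws is at most $2kr^4$.

One reference sweep has displacement $4u$, where $u=\sum_\mu(\xi'_\mu-\xi_\mu)/2\in[-r,r]^t$. By (S), $u$ is $\lambda$-spread on the lattice $\sum_\mu\Lambda_\mu$, which has rank $w$. So Proposition 4 applies to the reference displacement. Using $H(P)\ge H_\infty(P')-D(P\|P')$ and data processing, we obtain
$$H(S\mid F)\ge H(S^0\bmod W\mid\Theta)+(\tfrac12-4\eta)\,\ell\,\mathbb Ew-2N^{1-\eta/4}.\tag{7}$$

**Step 4: the deficit lies in the quotient.** The variable $\Theta$ is a function of $X_t$, and $S^0$ omits only $r$ random signs. So $H(S^0\bmod W\mid\Theta)\ge\mathbb E\mathcal H_W-r$. Lemma 6 and (7) give
$$\mathbb E\psi\le H(S\mid F)+O(N^{1-\eta/4}),\qquad \psi=(\tfrac12-5\eta)w\ell+\min\{K,\kappa_w\}.$$

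Put $\psi_*=(t-\delta N)\ell/2$, which is positive by (4). There are two cases:

- if $\kappa_w<K$, then $\psi\ge\psi_*$;
- if $\kappa_w\ge K$, then $\psi\ge K+w\ell/4$.

By (4) and Markov's inequality, $\psi<\psi_*$ with probability at least $\delta-o(1)$. On that event the second case holds. Hence $K<\psi_*$, and so $\psi\ge K$ in both cases.

Let $\mathcal E$ be the event that $\kappa_w\ge K$ and the conclusion of Lemma 6 holds. It depends only on $X_t$, and
$$\mathbb P(\mathcal E)\ge\delta/2,\qquad \mathbb E[w1_{\mathcal E}]=O\big((e+N^{1-\eta/4})/\ell\big).\tag{8}$$

**Step 5: decoding.** Let $X_B$ consist of the $\lfloor\gamma N\rfloor$ rows following row $t$. They are independent of $X_t$, and $G_{t'}$ contains $X_tx_j$ for each of them.

Given $T$ and $X_t\bmod W$, the row $x_j$ is one of the sign solutions of a known linear system modulo $W$. For fixed $X_t$, the mean logarithm of the number of solutions is $K-\mathcal H_W$. On $\mathcal E$ this is at most $8w/\eta+N^{1-\eta/4}$. With (6) and (8), we get $H(X_B\mid G_{t'},\mathcal E)=O(\beta)$.

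By Markov's inequality, there is a list of size $2^{O(\beta)}$, depending only on $G_{t'}$, that contains $X_B$ with probability at least $\delta/4$. Let $\Omega$ be the set of matrices $X_{t'}$ for which it does.

Apply McDiarmid's inequality to the independent columns. Except with probability $e^{-N^{0.1}}$, the matrix $X_{t'}$ can be moved into $\Omega$ by changing at most $N^{0.6}$ columns. Their indices and their old and new values cost $O(N^{1.6})$ bits. With these one computes the modified Gram matrix, names an item of its list, and undoes the change. Thus $H(X_B\mid G_{t'})=O(\beta)$.

The rows are exchangeable, and $O(1)$ such blocks cover all $t'$ rows. Subadditivity gives $\Phi(t',K)=O(\beta)$. ∎

**Proof of Theorem 2.** Put $K_0=\lfloor(\frac14-\varepsilon)N\ell\rfloor$, $\delta=\varepsilon/5$ and $t_i=(1-2^{-i-1}\delta)N$. We prove by induction on $i=0,\dots,n$ that
$$\Phi(t,K)=O(N^2/\ell^i)\quad\text{for }t_i\le t\le N\text{ and }K\le K_0+(n-i+1)N.\tag{9}$$
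Since $\Phi$ increases with $K$, it suffices at each stage to treat one of the $N$ values of $K$ just above this range.

For $i=0$, each such $K$ satisfies
$$\sum_{t<N}H(S\mid F)=H(G)\le NK\le(\tfrac14-\tfrac\varepsilon2)N^2\ell .$$
Hence (4) holds for at least $\delta N$ values $t\le(1-\delta)N$. Otherwise the sum would be at least $(\frac14-2\delta-o(1))N^2\ell$. By (3), one of these pairs $(t,K)$ has $\mathcal D\le r^3$. Proposition 7, with $\gamma=\delta/2$ and $e\le N\ell$, gives (9).

To pass from $i$ to $i+1$, take $\gamma=2^{-i-3}\delta$ and $t\in[t_i,t_i+\gamma N]$. By (2) and (9), the numbers $H(S\mid F)-K$ sum over this window to at most $O(N^2/\ell^i)$. By Lemma 6 with $W=0$ and $\eta=1/100$, each is at least $-O(N^{1-1/400})$.

So half of these $t$ have $e=O(N/\ell^i)$. For them (4) also holds, as $K+e\le N\ell/4$. Use (3) to choose such a pair with $\mathcal D\le r^3$. Proposition 7 gives (9) for $i+1$.

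Finally, $\Phi(N,K_0+N)=O(N^2/\ell^n)$ and $h_N(K_0)\le\Phi(N,K_0+N)/N$. Both claims follow by monotonicity in $K$. ∎

## Appendix D: From small entropy to exact reconstruction

Adding patterns preserves non-uniqueness, so it suffices to treat $K=K_0$. Put $\zeta=\ell^{-8}$. Draw $X'$ from the posterior given $G$, conditionally independently of $X$. Then $X'$ is uniform and $X'X'^T=G$.

**Lemma 8.** W.h.p., all but $\zeta N$ columns of $X'$ are within Hamming distance $\zeta N$ of some $\pm\xi^\mu$.

*Proof.* Let $u$ be the first column of $X'$. Append $K'=\lfloor\varepsilon N\ell/2\rfloor$ fresh patterns to $X$, and shuffle all columns at random. Call the result $Y$, with columns $y^\mu$, and let $R$ be the set of positions of the fresh patterns. Then $R$ is uniform and independent of $Y$.

The matrix $X'$ with the fresh patterns appended is uniform, and has Gram matrix $YY^T$. Theorem 2, with $\varepsilon/2$ and $n=121$, therefore gives
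$$I(R;u,Y)\le H(u\mid Y)\le H(u\mid YY^T)=O(N/\ell^{121}).$$

Put $a_\mu=(u\cdot y^\mu)^2-N$ and $Q=N\ell^{20}$. Let $\tilde a_\mu=a_\mu$ if $(u\cdot y^\mu)^2\le Q$, and $\tilde a_\mu=0$ otherwise. Hoeffding's inequality for sampling without replacement and the Donsker–Varadhan inequality give
$$\mathbb E\Big|\sum_{\mu\in R}\tilde a_\mu-\frac{K'}{K+K'}\sum_\mu\tilde a_\mu\Big|=O\Big(Q\sqrt{K'\,(I(R;u,Y)+1)}\Big)=O(N^2\ell^{-40}).$$
The fresh patterns are independent of $u$, so $\mathbb E|\sum_{\mu\in R}\tilde a_\mu|=O(N\sqrt K)$. Consequently $\mathbb E|\sum_{\mu\notin R}\tilde a_\mu|=O(N^2\ell^{-40})$.

In contrast, $\sum_{\mu\notin R}a_\mu=\|X'^Tu\|^2-NK$ differs from $N^2$ by $O(N\sqrt K)$ in $L^1$. Let $E=\{\mu:(u\cdot\xi^\mu)^2>Q\}$, and let $X_E$ be the corresponding columns. Recall that $\|X\|_{\rm op}^2=O(K)$ except with exponentially small probability. Thus, with probability $1-O(\ell^{-20})$,
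$$\|X_E^Tu\|\ge(1-\ell^{-20})N,\qquad |E|\le N\|X\|_{\rm op}^2/Q=O(N\ell^{-19}).$$

Unit vectors with $O(N\ell^{-19})$ nonzero entries have an $N^{-2}$-net of size $2^{O(N\ell^{-18})}$. Sub-Gaussian concentration and a union bound show that, with probability $1-o(\ell^{-20})$, all such vectors $c$ satisfy
$$\sum_{i\le N}|x_i\cdot c|\le N\,\mathbb E_x|x\cdot c|+O(N\ell^{-9}).$$
Take $c=X_E^Tu/\|X_E^Tu\|$. The left side is at least $\|X_E^Tu\|$, so $\mathbb E_x|x\cdot c|\ge1-O(\ell^{-9})$.

We finish as in the Friedgut–Kalai–Naor theorem [22]. Hypercontractivity in degree two and Cauchy–Schwarz give
$$2\Big(1-\sum_\mu c_\mu^4\Big)=\mathbb E_x\big((x\cdot c)^2-1\big)^2\le C\big(\mathbb E_x|(x\cdot c)^2-1|\big)^2\le 8C\big(1-\mathbb E_x|x\cdot c|\big).$$
So some $|c_\mu|\ge1-O(\ell^{-9})$, and then $|u\cdot\xi^\mu|\ge(1-O(\ell^{-9}))N$. By exchangeability, the expected number of columns of $X'$ for which this fails is $O(K\ell^{-20})=o(\zeta N)$. ∎

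**Lemma 9.** W.h.p., $X$ has the following property. Let $X'$ be any sign matrix with $X'X'^T=G$. Suppose that, outside a set $E$ of at most $\zeta N$ indices, each column of $X'$ is within Hamming distance $\zeta N$ of the corresponding column of $X$. Then $X'$ is equivalent to $X$.

*Proof.* Let $A$ be the set of rows in which $X$ and $X'$ differ at no more than $\sqrt\zeta K$ places outside $E$. Then $|A|\ge(1-\sqrt\zeta)N$. There are $2^{o(N)}$ possible pairs $(A,E)$, and we take a union bound over them.

Restrict to the rows in $A$. Let $Y$ and $Y+\Delta$ be the columns of $X$ and $X'$ outside $E$. Then
$$Y\Delta^T+\Delta Y^T+\Delta\Delta^T=X_EX_E^T-X'_EX_E'^T.\tag{10}$$
By sparsity, each row and each column of $\Delta$ has $2^{o(N)}$ possible values. A matrix of rank $d$ is determined by $d$ suitable rows and $d$ suitable columns. So there are $2^{o(N)d}$ candidates $\Delta$ of rank $d\ge1$. Fix one and condition on $X_E$.

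*Case $d\le N/2$.* Let $V$ be the span of the columns of $\Delta$ and $X_E$. For $y\perp V$, the quadratic form of (10) gives $X_E'^Ty=0$. Applying (10) to $y$ then gives $\Delta Y^Ty=0$. Thus every column of $Y\Delta^T$ lies in $V$.

Choose $\dim V\le d+\zeta N$ coordinates that determine vectors of $V$, and condition on these rows of $Y$. Each of at least $N/3$ other rows must satisfy $d$ independent affine equations. An affine subspace of codimension $d$ contains at most a fraction $2^{-d}$ of the cube [8]. So the probability is at most $2^{-dN/3}$.

*Case $d>N/2$.* Fix also $X'_E$, which has $2^{o(N^2)}$ possible values. Choose $\lfloor N/4\rfloor$ independent rows of $\Delta$, and condition on the same rows of $Y$. By (10), every other row of $Y$ satisfies $\lfloor N/4\rfloor$ independent affine equations. The probability is at most $2^{-N^2/9}$.

The union bound shows that w.h.p. only $\Delta=0$ is possible. By (10), $X_E$ and $X'_E$ then have the same column span on $A$.

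We next use Odlyzko's argument [8]. W.h.p., no sign vector on $A$ is a combination, with at least two nonzero coefficients, of at most $\zeta N$ independent columns. Indeed, the columns, a set of pivot rows and the signs on those rows admit $2^{o(N)}$ choices. Given the pivot rows, these determine the coefficient vector $c$. Each other row has $(x_i\cdot c)^2=1$ with probability at most $3/4$, because a nonzero multilinear polynomial of degree two is nonzero on at least a quarter of the cube.

Also, w.h.p. all overlaps between distinct patterns are at most $N/2$ in absolute value. So on $A$ the columns of $X_E$ are independent, and their span contains no sign vectors other than these columns and their negatives. After a signed permutation, $X'$ therefore agrees with $X$ on all rows in $A$.

For a remaining row $i$, the vector $z=(x_i-x_i')/2\in\{0,\pm1\}^K$ is orthogonal to every row in $A$. W.h.p. this forces $z=0$:

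- There are $2^{o(N)}$ nonzero $z$ with at most $N/\ell^2$ nonzero entries. Each is orthogonal to all these rows with probability at most $2^{-|A|}$.
- There are at most $3^K$ other $z$. By the Littlewood–Offord bound, each has probability at most $(N/\ell^2)^{-|A|/2}=2^{-(1/2-o(1))N\ell}$. This suffices because $\frac14\log3<\frac12$. ∎

**Proof of Theorem 1(a).** The posterior sample $X'$ is uniform, so w.h.p. its pairwise overlaps are at most $N/2$ in absolute value. The matching in Lemma 8 is then injective. After a signed permutation, Lemma 9 applies. Hence $X'$ is equivalent to $X$ w.h.p.

Call an equivalence class *dominant* if it has posterior mass greater than $1/2$ given its Gram matrix. We have shown that the class of $X$ is dominant w.h.p.

Classes whose columns are distinct up to sign are equally likely. They account for a fraction $1-O(K^22^{-N})$ both of the probability and of the number of classes. So only a fraction $o(1)$ of all classes is non-dominant.

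Each Gram matrix has at most one dominant class. Therefore the dominant classes that share their Gram matrix with another class are no more numerous than the non-dominant ones. They have total probability $o(1)$, which proves the theorem. ∎
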